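\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Counting proofs for equilibrium measures on saddle sets in $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two theorems of Fornaess and Mihailescu on saddle basic sets of holomorphic maps of $\mathbb P^2$. The first concerns the mass of iterated Bowen balls and the pointwise dimension of equilibrium measures. We show by an example that it is false as stated. A short counting argument gives the correct dimension formula for every H\"older potential, and determines exactly when the original conclusions hold. The second theorem identifies certain wedge products of currents with the measure of maximal entropy of the saddle set. We prove it in full from a single estimate for the mass of the Green current on unstable disks.
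\end{abstract}

\section{Introduction.}

Let $f:\mathbb P^2\to\mathbb P^2$ be holomorphic of degree $d\ge2$. Its Green current $T$ is a positive closed $(1,1)$ current with continuous local potentials, and $f^*T=dT$ (see \cite{FS2}). For a compact set $\Lambda=f(\Lambda)$, the \textit{natural extension} $\hat\Lambda$ is the space of full orbits $\hat x=(x_j)_{j\in\mathbb Z}$ in $\Lambda$, with the shift $\hat f$ and the projection $\pi(\hat x)=x_0$. Each invariant measure $\mu$ has a unique invariant lift $\hat\mu$.

We call $\Lambda$ a \textit{saddle basic set} if $f|_\Lambda$ is transitive, every full orbit staying close enough to $\Lambda$ lies in $\Lambda$, and the tangent bundle over $\hat\Lambda$ has a hyperbolic splitting $E^s\oplus E^u$ into complex lines. A H\"older potential $\phi$ on such a set has a unique equilibrium measure $\mu_\phi$, with Lyapunov exponents $\chi_s<0<\chi_u$. The measure of maximal entropy of $f|_\Lambda$ is $\mu_0$.

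The lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$ are denoted by $\underline\delta_\mu(x)$ and $\overline\delta_\mu(x)$. When they agree we obtain the \textit{pointwise dimension} $\delta_\mu(x)$. By Young's criterion \cite{Y}, if $\delta_\mu$ exists and is constant a.e., then it equals the Hausdorff dimension $HD(\mu)$.

Fornaess and Mihailescu state two theorems in \cite{FM}; we refer throughout to the arXiv version. In the first, $f$ is c-hyperbolic (Definition \ref{chyp}) and $d'$-to-1 on $\Lambda$, and
\begin{equation}\label{IN}
\phi+\log d'<P(\phi)\quad\text{on }\Lambda .
\end{equation}
Write $B(n,k,z,\vp)=f^n(B_{n+k}(z,\vp))$ for an iterate of a Bowen ball, and $S_m\phi=\sum_{0\le j<m}\phi\circ f^j$. The conclusions are that, for small $\vp$,
\begin{equation}\tag{A}\label{A}
\mu_\phi(B(n,k,z,\vp))\approx (d')^n\,e^{S_{n+k}\phi(z)-(n+k)P(\phi)}
\end{equation}
up to factors bounded independently of $n,k,z$, and that a.e.
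\begin{equation}\tag{B}\label{B}
\delta_{\mu_\phi}=HD(\mu_\phi)=h_{\mu_\phi}\Big(\frac1{\chi_u}-\frac1{\chi_s}\Big)+\frac{\log d'}{\chi_s}.
\end{equation}
(The form of (A) printed in \cite{FM} corresponds to the normalization $P(\phi)=\log d'$ made in the proof there.) The second theorem says that the measures $\nu_i=\sigma^u\wedge T$ of Diller and Jonsson \cite{DJ} and $\nu=\sigma\wedge T$ of Fornaess and Sibony \cite{FS} are equal to $\mu_0$.

The dimension of a measure invariant under an endomorphism is known to involve Ruelle's \textit{folding entropy} \cite{Ru96}. The closest work to ours is that of Shu \cite{Sh1,Sh2}. For $C^2$ endomorphisms without critical points, Shu proved a Ledrappier--Young formula containing the folding entropy, and the exact dimensionality of hyperbolic ergodic measures. That approach uses conditional measures on invariant manifolds, as does the recent work \cite{BL} on random walks. See also \cite{FH} for conformal systems with overlaps, \cite{MU} for the link between folding entropy and the number of generic preimages, and \cite{MM} for inverse Bowen balls.

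\medskip

The \textbf{main results} of this note are as follows.

The first theorem of \cite{FM} \textbf{cannot be proved as stated, because it is false}. In \textbf{Theorem \ref{dim}} we prove (B) with the folding entropy in place of $\log d'$, assuming neither (\ref{IN}) nor a constant number of preimages. This is the formula that Shu's work leads one to expect. Our contribution is the proof, which only counts preimages and Bowen balls. The same theorem shows that each of (A) and (B) holds if and only if $\mu_\phi$ has constant Jacobian $d'$. This recovers the original statement when $d'=1$, and the original lower bound for the dimension in general (\textbf{Corollary \ref{true}}). When $d'\ge2$, constant Jacobian is exceptional (\textbf{Corollary \ref{false}}).

\textbf{Theorem \ref{mme}} is the second theorem of \cite{FM} \textbf{at full strength}. We compute the entropy of the wedge product directly, so holonomy invariance and the Bowen--Marcus theorem are not needed. The idea of bounding such an entropy through the mass of Bowen balls is due to Bedford and Smillie \cite{BS}; De Th\'elin \cite{dT} used it on $\mathbb P^2$. \textbf{Corollary \ref{nu}} gives the dimension of these measures.

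We finish with an \textbf{example} of a holomorphic map and potentials which satisfy all the hypotheses of the first theorem of \cite{FM}, and for which both (A) and (B) fail.

\section{Dimension and entropy of measures on saddle basic sets.}

Let $\Lambda$ be a saddle basic set. Unless we say otherwise, balls and preimages are taken \textbf{inside} $\Lambda$. In particular
$$B_m(z,\vp)=\{y\in\Lambda:\ \dist(f^jy,f^jz)<\vp,\ 0\le j<m\}.$$
We use the standard theory of hyperbolic sets of endomorphisms: adapted norms, local invariant manifolds, shadowing, expansivity and spectral decomposition (see \cite{Ru89,AH}). We also use that $\mu_\phi$ is unique and ergodic, and that for every small $\vp$ it has the Gibbs property
\begin{equation}\label{gibbs}
\mu_\phi(B_m(z,\vp))\approx e^{S_m\phi(z)-mP(\phi)},
\end{equation}
with constants independent of $m$ and $z$ (see \cite{Ru78} on $\hat\Lambda$, and \cite{M} for the projection to $\Lambda$).

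\begin{defn}\label{chyp}
As in \cite{FM}, $f$ is \textbf{c-hyperbolic} on $\Lambda$ if $\Lambda$ contains no critical point, and every point of $\mathbb P^2$ that is close enough to $\Lambda$ and is mapped into $\Lambda$ belongs to $\Lambda$.
\end{defn}

Assume this until the end of Corollary \ref{false}. The inverse branch taking $f(x)$ to $x\in\Lambda$ is then defined on a ball of uniform radius, and sends points of $\Lambda$ to points of $\Lambda$. So $f|_\Lambda$ is a finite covering.

For an invariant probability $\mu$ put $\tilde\mu=\int\sum_{y\in f^{-1}x}\delta_y\,d\mu(x)$, where $\delta_y$ is the Dirac mass. Since $\mu(A)\le\mu(fA)\le\tilde\mu(A)$, there is a density $p=d\mu/d\tilde\mu\le1$. By invariance its sum over a.e.\ fibre $f^{-1}x$ is $1$. With $p_n(z)=\prod_{0\le j<n}p(f^jz)$, induction gives
\begin{equation}\label{weights}
\mu(A)=\int\sum_{z\in A\cap f^{-n}x}p_n(z)\,d\mu(x).
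\end{equation}

\begin{defn}
The \textbf{folding entropy} of $\mu$ is
$$F_\mu=-\int\log p\,d\mu=-\int\sum_{y\in f^{-1}x}p(y)\log p(y)\,d\mu(x).$$
If $f|_\Lambda$ is $d'$-to-1, we call $\mu$ \textbf{balanced} when $\tilde\mu=d'\mu$. Equivalently, $\mu(fA)=d'\mu(A)$ for every Borel set $A$ on which $f$ is injective.
\end{defn}

If a.e.\ fibre has at most $d'$ points, then $F_\mu\le\log d'$ by concavity. For a $d'$-to-1 map, equality holds exactly when $\mu$ is balanced.

Now fix $\mu=\mu_\phi$. To a large integer $t$ we associate
$$n=\lceil t/|\chi_s|\rceil,\qquad k=\lceil t/\chi_u\rceil .$$
As in \cite{Y} and \cite{FM}, these times are chosen to make the iterated Bowen ball almost round.

\begin{lem}\label{round}
Let $\tau>0$ and let $\vp$ be small enough. For $\hat\mu$-a.e.\ $\hat x$ and all large $t$,
\begin{equation}\label{incl}
B(x_0,e^{-(1+\tau)t})\subset B(n,k,x_{-n},\vp)\subset B(x_0,e^{-(1-\tau)t}).
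\end{equation}
\end{lem}

\begin{proof}
In adapted norms, $Df$ multiplies lengths in $E^s$ and $E^u$ by continuous functions $a$ and $b$ on $\hat\Lambda$, with $0<a<1<b$. Put $\|v\|=\max(|v^s|,|v^u|)$, $a_j=a(\hat f^j\hat x)$ and $b_j=b(\hat f^j\hat x)$. Birkhoff's Theorem gives, for a.e.\ $\hat x$,
$$a_{-n}\cdots a_{-1}=e^{-t+o(t)},\qquad b_0\cdots b_{k-2}=e^{t+o(t)}.$$
Fix $\eta>0$ with $\eta(1/\chi_u+1/|\chi_s|)<\tau$. For an orbit segment $(y_j)$ close to $(x_j)$, the vectors $v_j=\exp_{x_j}^{-1}y_j$ satisfy $v_{j+1}=Df\,v_j+O(\|v_j\|^2)$. So for small $\vp$, whenever $\dist(x_j,y_j)<\vp$:
\begin{enumerate}
\item[i)] $e^{-\eta}a_j\|v_j\|\le\|v_{j+1}\|\le e^\eta b_j\|v_j\|$;
\item[ii)] if $|v_j^u|\ge|v_j^s|$, then $|v_{j+1}^u|\ge|v_{j+1}^s|$ and $\|v_{j+1}\|\ge e^{-\eta}b_j\|v_j\|$;
\item[iii)] $|v^s_{j+1}|\le e^\eta a_j\|v_j\|$.
\end{enumerate}
Let $y_0\in B(x_0,e^{-(1+\tau)t})$. Iterate it forward, and pull it back by the inverse branches along $\hat x$; all these points lie in $\Lambda$. By i) and induction, $\|v_j\|\le e^{-\tau t+\eta(n+k)+o(t)}$ for $-n\le j<k$. This bound tends to $0$, which justifies each step of the induction and gives the first inclusion.

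Conversely, suppose that $\dist(x_j,y_j)<\vp$ for $-n\le j<k$. If $|v_0^u|\ge|v_0^s|$, apply ii) from time $0$ to time $k-1$. Otherwise ii) shows that $\|v_j\|=|v_j^s|$ for $-n\le j\le0$, and we apply iii) from time $-n$ to time $0$. In both cases $\|v_0\|\le e^{-t+\eta(n+k)+o(t)}$, which gives the second inclusion.
\end{proof}

\begin{thm}\label{dim}
Let $f$ be c-hyperbolic on the saddle basic set $\Lambda$, let $\phi$ be any H\"older potential, and let $\mu=\mu_\phi$.

a) The pointwise dimension exists $\mu$-a.e., and
$$\delta_\mu=HD(\mu)=h_\mu\Big(\frac1{\chi_u}-\frac1{\chi_s}\Big)+\frac{F_\mu}{\chi_s}.$$

b) If $f|_\Lambda$ is $d'$-to-1, then each of (A) and (B) holds if and only if $\mu$ is balanced.
\end{thm}

\begin{proof}
a) Write $h=h_\mu$ and $F=F_\mu$, and let $D$ be the claimed dimension. Then
$$(n+k)h-nF=Dt+O(1).$$
We will show that a ball of radius about $e^{-t}$ receives its mass from about $e^{nF}$ Bowen balls, each of mass about $e^{-(n+k)h}$.

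\textit{A continuous substitute for $p$.} This step is modelled on the sandwich argument of Algoet and Cover \cite{AC}. Fix $\tau\in(0,1/2)$ and put $\eta=\tau|\chi_s|/3$. There is a continuous $q>0$ on $\Lambda$, with sum $1$ over every fibre, such that $-\int\log q\,d\mu<F+\eta$. Indeed, for $\kappa>0$ choose continuous $u_i:\Lambda\to[\kappa,1+\kappa]$ converging $\tilde\mu$-a.e.\ to $p+\kappa$, and divide $u_i$ by its sum over the fibre. The quotients are continuous, because $f|_\Lambda$ is a covering. Their logarithms are uniformly bounded, and they converge $\mu$-a.e.\ to a limit at least $p/(1+\kappa d^2)$. So we may take $\kappa$ small and $i$ large. The products $q_n(z)=\prod_{0\le j<n}q(f^jz)$ have sum $1$ over every set $f^{-n}x$.

\textit{Good orbits.} Choose $\vp$ so small that Lemma \ref{round} applies, and that on $\vp$-balls $f$ is injective and $\log q$ varies by less than $\eta$. Apply Birkhoff's Theorem to $\phi$, $\log p$ and $\log q$, for $\hat f$ and $\hat f^{-1}$, and recall that $P(\phi)=h+\int\phi\,d\mu$. By (\ref{gibbs}) and Egorov's Theorem there are $t_0$ and a compact $\Gamma\subset\hat\Lambda$, with $\hat\mu(\Gamma)>1-\tau$, such that for all $\hat x\in\Gamma$ and $t\ge t_0$ we have (\ref{incl}) and
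\begin{gather}
e^{-(n+k)h-\tau t}\le\mu(B_{n+k}(x_{-n},\vp/2))\le\mu(B_{n+k}(x_{-n},2\vp))\le e^{-(n+k)h+\tau t},\label{g1}\\
p_n(x_{-n})\le e^{-nF+\tau t},\qquad q_n\ge e^{-nF-\tau t}\ \text{ on }B_{n+k}(x_{-n},\vp).\label{g2}
\end{gather}
The measure $\mu_\Gamma=\pi_*(\hat\mu|_\Gamma)$ has a density $\gamma\le1$ with respect to $\mu$. The set $Y=\{\gamma\ge1/2\}$ satisfies $\mu(Y)>1-2\tau$.

\textit{Lower bound.} Let $x\in\Lambda$ and $B=B(x,e^{-(1+\tau)t})$. If $\hat y\in\Gamma$ and $y_0\in B$, then (\ref{incl}) gives a point $z\in f^{-n}x$ in $B_{n+k}(y_{-n},\vp)$. Since $q_n$ has sum $1$ over $f^{-n}x$, (\ref{g2}) shows that at most $e^{nF+\tau t}$ points $z$ arise in this way. Their Bowen balls $B_{n+k}(z,\vp)$ contain all the points $y_{-n}$ in question, and by (\ref{g1}) each has mass at most $e^{-(n+k)h+\tau t}$. By invariance of $\hat\mu$,
$$\mu_\Gamma(B)\le Ce^{-(D-2\tau)t}.$$
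By the Besicovitch differentiation theorem, $\mu_\Gamma(B)/\mu(B)\to\gamma(x)$ for a.e.\ $x$. Hence $\underline\delta_\mu\ge(D-2\tau)/(1+\tau)$ a.e.\ on $Y$.

\textit{Upper bound.} Let $\Gamma_t=\{y_{-n}:\hat y\in\Gamma\}$. For every Borel set $A$ we have $\mu_\Gamma(A)\le\mu(\Gamma_t\cap f^{-n}A)$. So (\ref{weights}) gives
$$\gamma(x)\le\sum_{z\in\Gamma_t\cap f^{-n}x}p_n(z)\quad\text{for a.e. }x.$$
After removing a null set from $Y$, it follows from (\ref{g2}) that each $x\in Y$ has at least $\frac12e^{nF-\tau t}$ preimages of order $n$ in $\Gamma_t$, for all $t\ge t_0$.

Put $r=e^{-(1-\tau)t}$, and let $E$ be a maximal $r$-separated subset of $Y$. Suppose that $z,z'\in\Gamma_t\cap f^{-n}E$ and $z'\in B_{n+k}(z,\vp)$. Then $f^nz=f^nz'$ by (\ref{incl}), and $z=z'$ by local injectivity. So the balls $B_{n+k}(z,\vp/2)$, $z\in\Gamma_t\cap f^{-n}E$, are disjoint, and (\ref{g1}) gives
$$\#E\le Ce^{(D+2\tau)t}.$$
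The $r$-balls centred on $E$ cover $Y$. Those of mass less than $e^{-(D+3\tau)t}$ have total mass at most $Ce^{-\tau t}$. By the Borel--Cantelli Lemma, a.e.\ $x\in Y$ satisfies $\mu(B(x,2r))\ge e^{-(D+3\tau)t}$ for all large $t$. Hence $\overline\delta_\mu\le(D+3\tau)/(1-\tau)$ a.e.\ on $Y$.

Letting $\tau\to0$ gives $\delta_\mu=D$ a.e., and then $HD(\mu)=D$ by Young's criterion.

\medskip

b) The map $f^n$ is injective on $B_{n+k}(z,\vp)$. So if $\mu$ is balanced, then $\mu(B(n,k,z,\vp))=(d')^n\mu(B_{n+k}(z,\vp))$ for \textit{all} $n,k,z$, and (A) follows from (\ref{gibbs}).

Suppose that (A) holds, and let $D'$ be the right side of (B). With $n,k$ again determined by $t$, Birkhoff's Theorem gives $\mu(B(n,k,x_{-n},\vp))=e^{-D't+o(t)}$ for a.e.\ $\hat x$. Lemma \ref{round} then yields (B).

Finally, (B) and part a) imply $F_\mu=\log d'$, so $\mu$ is balanced.
\end{proof}

Since $\chi_s<0$, and since every invariant measure is balanced when $d'=1$, we obtain the following. The second assertion contains Corollary 1 of \cite{FM}.

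\begin{cor}\label{true}
In the setting of Theorem \ref{dim}, if $f|_\Lambda$ is injective, then (A) and (B) hold with $d'=1$. If a.e.\ point has at most $d'$ preimages, then $\delta_{\mu_\phi}$ is at least the right side of (B).
\end{cor}

\begin{cor}\label{false}
Let $f$ be c-hyperbolic and $d'$-to-1 on $\Lambda$, with $d'\ge2$. There is a Lipschitz function $\psi$ such that, for every H\"older $\phi$, both (A) and (B) fail for the potential $\phi+s\psi$ for all real $s$ with at most one exception.
\end{cor}

\begin{proof}
Take a periodic point $w\in\Lambda$, of period $m$, and a second preimage $w'\ne w$ of $f(w)$. The point $w'$ is not on the orbit of $w$. Let $u$ be a Lipschitz function supported very near $f(w)$, with $u(f(w))=1$. Put $\psi=u\circ f$ near $w$, $\psi=-u\circ f$ near $w'$, and $\psi=0$ elsewhere. Then $S_m\psi(w)=1$, and $\psi$ has sum zero over every fibre. So $\psi$ has integral zero for every balanced measure.

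Suppose that $\mu_{\phi+s\psi}$ and $\mu_{\phi+s'\psi}$ are both balanced. Using each in the Variational Principle for the other potential, we see that the two pressures are equal and, by uniqueness, that the two measures coincide. Now (\ref{gibbs}) for $B_{jm}(w,\vp)$ gives $e^{js}\approx e^{js'}$ uniformly in $j$. Hence $s=s'$, and Theorem \ref{dim} b) finishes the proof.
\end{proof}

We turn to the measures defined by currents, and no longer assume c-hyperbolicity. For small $r$, let $W^u_r(\hat x)$ be the set of points $y_0\in\mathbb P^2$ having a prehistory with $\dist(y_j,x_j)<r$ for all $j\le0$. By the Unstable Manifold Theorem this prehistory is unique. Moreover $W^u_r(\hat x)$ is an open neighbourhood of $x_0$, of size comparable to $r$, in a holomorphic disk of fixed size which is tangent to $E^u$ and depends continuously on $\hat x$.

The set $\Lambda$ is \textit{terminal} if the iterates of $f$ are normal on each $W^u_r(\hat x)\setminus\Lambda$. For an Axiom A map, $\Lambda$ is \textit{minimal} if it is minimal among saddle basic sets for the order in which $\Lambda\succ\Lambda'$ when $W^u(\hat\Lambda)$ meets $W^s(\Lambda')$; minimal sets are terminal. For terminal mixing sets, the current $\sigma^u$ of \cite{DJ} is defined by integrating local unstable manifolds against transversal measures. For minimal sets, the current $\sigma$ of \cite{FS} is the normalized limit of $d^{-n}f^n_*[\Delta]$, where $\Delta$ is an unstable disk. We need only two properties of these constructions, which are also the starting point in \cite{FM}:
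\begin{enumerate}
\item[(P1)] $\nu_i=\sigma^u\wedge T$ and $\nu=\sigma\wedge T$ are invariant probability measures on $\Lambda$.
\item[(P2)] Near each point of $\Lambda$, each of the two currents has the form $\int[\Delta_\alpha]\,d\lambda(\alpha)$, where $\lambda$ is a finite positive measure and each $\Delta_\alpha$ is an open subset of some $W^u_r(\hat y)$, $\hat y\in\hat\Lambda$.
\end{enumerate}

From now on $n\ge0$ is arbitrary. Put
$$W_n(\hat x,r)=\{y\in W^u_r(\hat x):\ \dist(f^jy,x_j)<r,\ 0\le j\le n\}.$$

\begin{lem}\label{mass}
For each small $r$ we have $\int_{W_n(\hat x,r)}T\approx d^{-n}$, uniformly in $n$ and $\hat x\in\hat\Lambda$.
\end{lem}

\begin{proof}
The map $f^n$ sends $W_n(\hat x,r)$ bijectively onto $W^u_r(\hat f^n\hat x)$, and $(f^n)^*T=d^nT$. So we may assume $n=0$. As $T$ has continuous potentials, its restriction to the unstable disk depends weakly continuously on $\hat x$. By compactness of $\hat\Lambda$, it is enough to show that this restriction does not vanish near $x_0$.

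Here is the usual argument. Let $\tilde f$ be a lift of $f$ to $\mathbb C^3\setminus\{0\}$, and let $G$ be its Green function, so that $G\circ\tilde f=d\cdot G$ and $G(cz)=G(z)+\log|c|$. If $T$ vanishes on a disk, then $G$ is harmonic on a holomorphic lift of it. After multiplying the lift by a nonvanishing holomorphic function, we may assume that it lies in the compact invariant set $\{G=0\}$. Cauchy's estimates then bound the derivatives of all the iterates along the disk at $x_0$. This contradicts the expansion of $E^u$.
\end{proof}

\begin{thm}\label{mme}
Let $f:\mathbb P^2\to\mathbb P^2$ be holomorphic of degree $d$.

a) If $\Lambda$ is a terminal mixing saddle set, then $\nu_i=\mu_0$.

b) If $f$ is Axiom A and c-hyperbolic on the minimal mixing saddle basic set $\Lambda$, then $\nu_i=\nu=\mu_0$.
\end{thm}

\begin{proof}
Let $m$ be either $\nu_i$ or $\nu$. By (P1) and the uniqueness of $\mu_0$, it suffices to prove
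\begin{equation}\label{ent}
h_m\ge\log d\ge h_{top}(f|_\Lambda).
\end{equation}

Suppose that a Bowen ball $B=B_{n+1}(x,r)$ meets $W^u_r(\hat y)$ at a point $w$. The prehistory of $w$ that follows $\hat y$, together with its forward orbit, stays near $\Lambda$. So it defines $\hat w\in\hat\Lambda$, and $B\cap W^u_r(\hat y)\subset W_n(\hat w,2r)$. By Lemma \ref{mass}, $(T\wedge[\Delta_\alpha])(B)\le Cd^{-n}$ for every $\alpha$. Since $T$ has continuous potentials, $m=\int T\wedge[\Delta_\alpha]\,d\lambda(\alpha)$ in each neighbourhood given by (P2). Finitely many of these cover $\Lambda$, so
$$m(B_{n+1}(x,r))\le C'd^{-n}\qquad\text{for all }x,n.$$
If $\xi$ is a finite partition of $\Lambda$ into sets of diameter less than $r$, then every atom of $\bigvee_{j=0}^nf^{-j}\xi$ lies in such a ball. Thus $h_m\ge\log d$.

The second inequality in (\ref{ent}) is due to Diller and Jonsson \cite{DJ}, and it also follows from Lemma \ref{mass}. Given a small $r$, shadowing provides $\rho>0$ with the following property. For $\hat y\in\hat\Lambda$ and $x\in B(y_0,\rho)$ there is $\hat w(x)\in\hat\Lambda$ which is $r$-close to $\hat y$ at times $j\le0$, and to the orbit of $x$ at times $j\ge0$. As $x$ runs over an $(n+1,4r)$-separated subset of $B(y_0,\rho)$, the sets $W_n(\hat w(x),r)$ are disjoint subsets of $W^u_{2r}(\hat y)$. By Lemma \ref{mass} there are at most $Cd^n$ of them. Finitely many $\rho$-balls cover $\Lambda$, and $r$ is arbitrarily small, so $h_{top}(f|_\Lambda)\le\log d$.
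\end{proof}

\begin{cor}\label{nu}
In the setting of Theorem \ref{mme}, let $f$ be c-hyperbolic on $\Lambda$, and let $m$ be $\nu_i$ or $\nu$. Then a.e.
$$\delta_m=HD(m)=\log d\cdot\Big(\frac1{\chi_u}-\frac1{\chi_s}\Big)+\frac{F_m}{\chi_s}.$$
If $f|_\Lambda$ is $d'$-to-1, then $d'\le d$, and $F_m=\log d'$ whenever $d'=1$ or $d'=d$. In particular the formulas of \cite{FM} for maps of degree $2$ are correct.
\end{cor}

\begin{proof}
The formula follows from Theorems \ref{dim} and \ref{mme} and from (\ref{ent}). If $f|_\Lambda$ is $d'$-to-1, the continuous affine map $\mu\mapsto\tilde\mu/d'$ on all probability measures has a fixed point $\mu$, which is invariant and balanced. Then $\mu(B_n(x,\vp))\le(d')^{-n}$, so $\log d'\le h_\mu\le\log d$. If $d'=d$, this gives $\mu=\mu_0=m$. The case $d'=1$ is clear.
\end{proof}

\medskip

\textbf{An example and remarks.}

\medskip

1) We construct a holomorphic map $f$ of $\mathbb P^2$ which is \textbf{c-hyperbolic and 2-to-1 on a saddle basic set $\Lambda$ with $h_{top}(f|_\Lambda)>\log2$}. For such a set, (\ref{IN}) holds for the potentials $s\psi$ with $|s|$ small. By Corollary \ref{false}, (A) and (B) fail for all of them with at most one exception. This disproves Theorem 1 of \cite{FM}.

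We begin with Smale's derived-from-Anosov surgery, studied for endomorphisms in \cite{GZK}. We then pass to the sphere, as in the usual construction of the Plykin attractor (compare \cite{GZ}). In this construction preimages are taken in the ambient space.

\textit{A repeller on the torus.} The matrix $A=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ has determinant $2$ and eigenvalues $\lambda_\pm=2\pm\sqrt2$, and $A^2\equiv0\pmod 2$. Let $(u,v)$ be orthonormal eigencoordinates near $0\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$, corresponding to $\lambda_+,\lambda_-$, and let $\rho=\sqrt{u^2+v^2}$. Choose a smooth nondecreasing function $\theta(\rho)$, equal to $1/2$ near $0$ and to $\lambda_+$ for $\rho\ge1/4$, with $\theta(\rho_1)=1$ and $\theta'(\rho_1)>0$ for some $\rho_1$. Define $g:\mathbb T^2\to\mathbb T^2$ by
$$g(u,v)=(\theta(\rho)u,\lambda_-v)\ \text{ for }\rho\le1/4,\qquad g=A\ \text{ elsewhere}.$$
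The derivative is triangular, with diagonal entries $\beta$ and $\lambda_-$. Here $\beta=\theta+\theta'u^2/\rho\ge1/2$ in the disk, and $\beta=\lambda_+$ outside it. So $g$ is a local diffeomorphism homotopic to $A$, hence a double covering. It commutes with $-\mathrm{id}$.

The basin of the sink $0$ contains the disk $\{\rho<\rho_1\}$ and the points $(0,\pm\rho_1)$. It also contains the four fixed points of $-\mathrm{id}$, which $g^2$ sends to $0$. The complement $K$ of this basin is compact and totally invariant, and contains the fixed point $(\rho_1,0)$. On $K$ we have $\beta>1>\lambda_-$, so $K$ is hyperbolic of saddle type.

\textit{A repeller in the plane.} The Weierstrass function $\wp$ identifies $\mathbb T^2/\pm\mathrm{id}$ with $\mathbb R^2\cup\{\infty\}$. Its pole and its critical points lie outside $K$. So $g$ induces a map $g_0$ with a compact, totally invariant, hyperbolic set $\wp(K)\subset\mathbb R^2$. Near this set $g_0$ is a local diffeomorphism and each point has two preimages. The compact sets $N=\wp(\mathbb T^2\setminus g^{-\ell}\{\rho<\rho_1/2\})$ satisfy $g_0^{-1}N\subset\operatorname{int}N$, and they decrease to $\wp(K)$ as $\ell\to\infty$. For a fixed large $\ell$, the map $g_0$ therefore has these properties:
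\begin{enumerate}
\item[i)] on $N$ it is a local diffeomorphism and satisfies the cone conditions for hyperbolicity;
\item[ii)] each point of $N$ has exactly two preimages in $N$, and neither lies on $\partial N$.
\end{enumerate}
Together they persist under $C^1$-small perturbations near $N$. For ii), note that along the straight homotopy from $g_0$ the preimages can neither merge nor cross $\partial N$.

\textit{A holomorphic map.} Approximate $g_0$ near $N$, in the $C^1$ sense, by a real polynomial map $Q$. Put
$$f(z,w)=Q(z,w)+\kappa\,(z^d,w^d),$$
with $d>\deg Q$ and with $\kappa>0$ so small that i) and ii) hold for $f$. This map extends holomorphically to $\mathbb P^2$. The set $X=\{x\in N: f^jx\in N\text{ for all }j\ge0\}$ is nonempty, compact and contained in the interior of $N$ in $\mathbb R^2$. We have $f^{-1}(X)\cap N=X$, and $f:X\to X$ is onto and 2-to-1. There are no critical points in $X$, and complexifying the splitting shows that $X$ is hyperbolic of saddle type in $\mathbb P^2$.

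A full orbit in $\mathbb C^2$ that stays close to $X$ also stays close to its complex conjugate orbit. By expansivity the two coincide. So the orbit is real, lies in $N$, and hence lies in $X$. Similarly, if $y\in\mathbb C^2$ is close to $X$ and $f(y)\in X$, then $f(\bar y)=f(y)$. Local injectivity gives $y=\bar y$, and so $y\in X$.

\textit{A transitive piece.} By the Spectral Decomposition Theorem, $f|_X$ has finitely many chain recurrence classes, and each is a basic set. They are partially ordered by the existence of chains with arbitrarily small jumps. Let $\Lambda$ be a class that cannot be reached from any other class.

Every $y\in X$ whose forward orbit approaches $\Lambda$ belongs to $\Lambda$. Indeed, a prehistory of $y$ in $X$ accumulates on a class from which $\Lambda$ can be reached through $y$. That class must be $\Lambda$, so $y$ is chain equivalent to the points of $\Lambda$. Consequently $f^{-1}(\Lambda)\cap X=\Lambda$, and $f$ is c-hyperbolic and 2-to-1 on $\Lambda$. Also $\Lambda$ contains an arc $I$ of a real local stable manifold, since the forward images of such an arc stay in $N$ and approach $\Lambda$.

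\textit{The entropy.} For small $\vp$ there are $C>0$ and $\zeta\in(0,1)$ such that $\dist(f^nz,f^nz')\le C\zeta^n$ whenever the forward orbits of $z,z'\in\Lambda$ stay $\vp$-close. Shorten $I$ so that it and all its forward images have diameter less than $\vp$. Choose at least $c\zeta^{-n}$ points of $I$ at mutual distances greater than $C\zeta^n$, with $c>0$ independent of $n$. Their preimages of order $n$ in $\Lambda$ form an $(n,\vp)$-separated set. Indeed, two of them that are $\vp$-close up to time $n-1$ remain so forever; hence they have the same $n$-th image, and they coincide by local injectivity. Therefore $h_{top}(f|_\Lambda)\ge\log(2/\zeta)>\log2$. $\hfill\square$

\medskip

2) The difficulty in \cite{FM} can be traced to the comparison estimate quoted there as Lemma 1. For two preimages $z,z'$ of order $n$ of the same point, it would give $p_n(z)/p_n(z')\approx e^{S_n\phi(z)-S_n\phi(z')}$. But it is used there to deduce $p_n\approx(d')^{-n}$. These two statements are incompatible for $\phi=s\psi$ with $s\ne0$: in the notation of Corollary \ref{false}, $S_{jm}\psi$ equals $j$ at $w$ and has average zero over $\Lambda\cap f^{-jm}(w)$.

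\medskip

3) We do not claim that the set in the example is terminal. We also do not decide whether $\mu_0$ must be balanced on a terminal set with $1<d'<d$. By Theorem \ref{dim} b), this is exactly the condition needed for (A) and (B) to hold for $\nu_i$ in that range.

\end{document}
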